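\documentclass[fleqn,reqno,11pt]{article}
\usepackage[margin=1.15in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\HL}{H^1(\Omega)\cap L^\infty(\Omega)}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{The exact solvability range of Robin problems with quadratic growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

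\begin{document}
\maketitle

\begin{abstract}
We determine the values of $\lambda>0$ for which
\[
\begin{cases}
\Delta u+|\n u|^2+\lambda f(x)=0&\text{in }\Om,\\
\frac{\de u}{\de\nu}+\beta u=0&\text{on }\de\Om
\end{cases}
\]
has a solution in $H^1(\Om)$, and we treat the quasilinear problems with the same growth. Here $\Om$ is a bounded Lipschitz domain, $\beta>0$, and $f\not\equiv0$ is any nonnegative integrable function. The threshold is the limit of the first $f$-weighted Robin eigenvalue as the Robin parameter tends to $+\infty$. It can be strictly smaller than the weighted Dirichlet eigenvalue. We also give necessary and sufficient conditions for existence at the threshold itself, where the answer may depend on $\beta$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the solvability of elliptic equations with quadratic growth in the gradient under a Robin condition. The model case is
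\begin{equation}\label{model}
\begin{cases}
-\Delta u=\sigma_0|\n u|^2+\lambda f(x)&\text{in }\Om,\\
\frac{\de u}{\de\nu}+\beta u=0&\text{on }\de\Om.
\end{cases}
\end{equation}
Throughout, $\Om\subset\R^N$, $N\ge2$, is a bounded connected Lipschitz open set with outer normal $\nu$, the constants $\sigma_0,\lambda,\beta$ are positive, and
\begin{equation}\label{hf}
f\in L^1(\Om),\qquad f\ge0,\qquad f\not\equiv0 .
\end{equation}
Since constants are test functions for \eqref{model}, the integrability of $f$ cannot be weakened.

Under Dirichlet conditions, existence is governed by the eigenvalue
\[
\lambda_{1,f}=\inf\Big\{\io|\n\psi|^2dx\colon \psi\in C_0^\infty(\Om),\ \io f\psi^2dx=1\Big\}.
\]
The model equation has a solution if $\sigma_0\lambda<\lambda_{1,f}$ and has none if $\sigma_0\lambda>\lambda_{1,f}$; see Abdellaoui, Dall'Aglio and Peral \cite{adp}. General operators, with small data in $L^{N/2}$ or in the Marcinkiewicz space $M^{N/2}$, were studied by Ferone and Murat \cite{fm00,fm14}. For data that are not integrable we refer to \cite{fv,jmv}.

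The Robin problem was studied by Della Pietra, di Blasio and Riey \cite{ddr} by means of the eigenvalues
\[
\lambda_{1,f,\gamma}=\inf\Big\{\io|\n\psi|^2dx+\gamma\ib\psi^2d\sigma\colon \psi\in C^\infty(\overline\Om),\ \io f\psi^2dx=1\Big\}.
\]
They take $N\ge3$ and make three assumptions: $f\in M^{N/2}(\Om)$, the closure of the singular set of $f$ is countable, and this closure does not meet $\de\Om$ (see Remark \ref{rem:ddr}). Their main result \cite[Theorem 4.2]{ddr} gives, for $\sigma_0\lambda<\lambda_{1,f}$, a solution with $e^{\sigma_0|u|}\in H^1(\Om)$. It applies to \eqref{model} and to the quasilinear problems \eqref{general} below. They also show that \eqref{model} has no solution when $\sigma_0\lambda>\lambda_{1,f}$. To our knowledge, these are the best results available. They leave open what happens for other weights, and what happens at the critical value of $\lambda$.

We answer both questions assuming only \eqref{hf}. The threshold is
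\begin{equation}\label{Lambda}
\Lambda_f:=\lim_{\gamma\to+\infty}\lambda_{1,f,\gamma}=\min\{\lambda_{1,f},\,m_f\},
\end{equation}
where $m_f$, defined in Section \ref{sec:loc}, measures the strength of the singularities of $f$ on $\de\Om$. If $\sigma_0\lambda<\Lambda_f$, every problem \eqref{general} has a solution, and we find its optimal exponential regularity (Theorem \ref{thm:below}). If $\sigma_0\lambda>\Lambda_f$, problem \eqref{model} has no solution in $H^1(\Om)$ (Proposition \ref{prop:nonex}). The weights of \cite{ddr} have $m_f=+\infty$, but in general the Dirichlet eigenvalue is not the threshold. For instance, for the Hardy potential with pole on the boundary of a ball, \eqref{model} is solvable exactly when $\sigma_0\lambda\le(N-2)^2/4$, although $\lambda_{1,f}\ge N^2/4$.

Our main result, Theorem \ref{thm:main}, includes the case $\sigma_0\lambda=\Lambda_f$. It says that all the problems \eqref{general} are solvable for all $\beta>0$ if and only if, for every $\eps>0$,
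\[
\sigma_0\lambda\io f\phi^2dx\le\io|\n\phi|^2dx+\eps\ib\phi^2\log\phi^2\,d\sigma+C_\eps
\qquad\text{whenever }\ib\phi^2d\sigma=1 .
\]
If $m_f>\lambda_{1,f}$, and so for all the weights of \cite{ddr}, the criterion is simpler: there is existence at the threshold if and only if $\lambda_{1,f,\gamma}=\lambda_{1,f}$ for some finite $\gamma$. For the model problem we also characterize solvability at each fixed $\beta$ (Theorem \ref{thm:fixed}). A separate criterion is needed here, because there is a weight in $M^{N/2}$ for which the critical problem is solvable for large $\beta$ and unsolvable for small $\beta$ (Example \ref{ex:beta}). The one case that we do not decide, which concerns general operators at certain fixed values of $\beta$, is described in Remark \ref{rem:open}.

Below the threshold, our a priori estimate is the one of \cite{ddr} with a free exponent. It rests on the exponential test functions of \cite{bmp,fm00}. For nonexistence we prove that every $H^1$ supersolution is exponentially integrable on $\de\Om$, which is a Robin counterpart of a regularity result in \cite{adp}. At the threshold, the approximate solutions $u_n$ need not have $e^{\sigma_0|u_n|}$ bounded in $H^1$. We show that equi-integrability of $fe^{\sigma_0|u_n|}$ is enough for compactness, and we obtain it from a supersolution of the model problem, even when the operator is not the Laplacian.

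Section 2 contains the notation and a localization lemma. Formula \eqref{Lambda} is proved in Section 3. The existence and nonexistence results, followed by examples, are in Section 4.

\section{Preliminaries}

\subsection{Functional setting}
From now on we omit $dx$ and the surface measure $d\sigma$ from the integrals. We write $T_k(s)=\max\{-k,\min\{s,k\}\}$ and use on $H^1(\Om)$ the equivalent norm
\[
\|\phi\|^2=\io|\n\phi|^2+\ib\phi^2 .
\]
Let $q_N=\frac{N-1}{N-2}$, with $q_2=+\infty$. The Sobolev and trace inequalities give
\begin{equation}\label{sob}
\|\phi\|_{L^{2+2/N}(\Om)}\le C\|\phi\|,\qquad
\|\phi\|_{L^{2q}(\de\Om)}\le C_q\|\phi\|\quad(1\le q<q_N),
\end{equation}
and $H^1(\Om)$ is mapped compactly into $L^2(\Om)$ and $L^2(\de\Om)$. By \eqref{sob} and H\"older's inequality, for every $\eps>0$ there is $\delta>0$ such that
\begin{align}
\io\phi^2&\le\eps\io|\n\phi|^2\qquad\text{if }|\{x\in\Om\colon\phi\ne0\}|<\delta,\label{small1}\\
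\ib\phi^2&\le\eps\io|\n\phi|^2\qquad\text{if }\sigma(\{x\in\de\Om\colon\phi\ne0\})<\delta.\label{small2}
\end{align}
For a nonnegative $V\in L^1(\Om)$ and $\phi\in H^1(\Om)$ we set
\[
Q_V(\phi)=\io|\n\phi|^2-\io V\phi^2\in[-\infty,+\infty).
\]
By Fatou's lemma, the inequalities defining $\lambda_{1,f}$, $\lambda_{1,f,\gamma}$ and the constants $m^x_{r,f}$ below extend from smooth functions to their closure in $H^1(\Om)$.

We also use the IMS localization formula \cite{cfks}. If $\chi_i$ are finitely many smooth functions with $\sum_i\chi_i^2=1$ on an open set, then on that set
\begin{equation}\label{ims}
\sum_i|\n(\chi_i\phi)|^2=|\n\phi|^2+\phi^2\sum_i|\n\chi_i|^2 .
\end{equation}

\subsection{A localization lemma}\label{sec:loc}
For $x\in\de\Om$ and $r>0$ let
\[
m^x_{r,f}=\inf\Big\{\io|\n\phi|^2\colon\phi\in C_0^\infty(B_r(x)),\ \io f\phi^2=1\Big\},
\]
with $\inf\emptyset=+\infty$. This quantity is nonincreasing in $r$. We define
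\[
m_f^x=\lim_{r\to0^+}m^x_{r,f},\qquad m_f=\inf_{x\in\de\Om}m_f^x\in[0,+\infty].
\]

\begin{remark}\label{rem:ddr}
Following Smets \cite{smets}, the authors of \cite{ddr} use constants $S_f^x$, $x\in\overline\Om$. These are defined like $m_f^x$, except that $|\n\phi|^2$ is integrated over the whole ball. The singular set of $f$ is $\Sigma_f=\{x\colon S_f^x<+\infty\}$.

Let $x\in\de\Om$ and let $r$ be small. Reflection across the Lipschitz graph $\de\Om$ extends the restriction to $\Om$ of any $\phi\in C_0^\infty(B_r(x))$ to a function in $H_0^1(B_{Cr}(x))$. It multiplies the Dirichlet integral by at most $C$, with $C$ independent of $r$. Thus $S_f^x\le Cm_f^x$. In particular, $\Sigma_f\cap\de\Om=\emptyset$ implies $m_f=+\infty$. By \eqref{small1}, we also have $m_f=+\infty$ whenever $f$ is bounded.
\end{remark}

We write $\Om_\rho=\{x\in\Om\colon\operatorname{dist}(x,\de\Om)<\rho\}$.

\begin{lemma}\label{lem:strip}
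Let $0<t<m_f$. There are $\rho,\kappa>0$ such that $Q_{tf}(\phi)\ge\kappa\|\phi\|^2$ for every $\phi\in H^1(\Om)$ that vanishes a.e.\ outside $\Om_\rho$.
\end{lemma}

\begin{proof}
Fix $t'\in(t,m_f)$ and cover $\de\Om$ by finitely many balls $B_{r_i}(x_i)$ with $m^{x_i}_{r_i,f}>t'$. Take $\chi_i\in C_0^\infty(B_{r_i}(x_i))$ with $\sum_i\chi_i^2=1$ near $\de\Om$. Given $\eps>0$, if $\rho$ is small then \eqref{ims} and \eqref{small1} give
\[
t'\io f\phi^2\le\sum_i\io|\n(\chi_i\phi)|^2\le\io|\n\phi|^2+C\io\phi^2\le(1+C\eps)\io|\n\phi|^2,
\]
where $C$ does not depend on $\eps$. Choose $\eps$ so that $t(1+C\eps)<t'$. Then $Q_{tf}(\phi)$ controls $\io|\n\phi|^2$, which in turn controls $\|\phi\|^2$ by \eqref{small1}.
\end{proof}

\section{The limit of the first weighted Robin eigenvalue}

The map $\gamma\mapsto\lambda_{1,f,\gamma}$ is nondecreasing and bounded above by $\lambda_{1,f}$, so its limit $\Lambda_f$ is finite. The next proposition turns a Dirichlet inequality with a remainder term into a Robin inequality. It will be used both to compute $\Lambda_f$ and to study the critical case.

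\begin{prop}\label{prop:glue}
Let $0<t<m_f$, and suppose that for some $c>0$
\begin{equation}\label{remainder}
Q_{tf}(\psi)\ge c\|\psi\|_{L^1(\Om)}^2\qquad\text{for all }\psi\in H_0^1(\Om).
\end{equation}
Then $t\le\lambda_{1,f,\gamma}$ for some $\gamma>0$.
\end{prop}

\begin{proof}
Write $Q=Q_{tf}$, and let $\rho,\kappa$ be as in Lemma \ref{lem:strip}.

\step{Step 1: a lower bound for $Q$.} Take $\eta\in C^\infty(\overline\Om)$ with $0\le\eta\le1$, $\eta=1$ on $\Om_{\rho/2}$ and $\eta=0$ on $\Om\setminus\Om_\rho$. Put
\[
j=N+2,\qquad\chi_0=\cos\big(\tfrac\pi2\eta^j\big),\qquad\chi_1=\sin\big(\tfrac\pi2\eta^j\big).
\]
For $\phi\in H^1(\Om)$ we have $Q(\chi_0\phi)\ge0$ and $Q(\chi_1\phi)\ge\kappa\|\chi_1\phi\|^2$. In particular $\io f\phi^2\le C\|\phi\|^2$, so $Q$ is a bounded quadratic form on $H^1(\Om)$.

Since $\chi_1\ge\eta^j$, we have $|\n\chi_0|^2+|\n\chi_1|^2\le C\eta^{2j-2}\le C\chi_1^{2-2/j}$. H\"older's inequality gives
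\[
\io\chi_1^{2-2/j}\phi^2\le\|\chi_1\phi\|_{L^{2+2/N}(\Om)}^{2-2/j}\,\|\phi\|_{L^1(\Om)}^{2/j}.
\]
Hence, by \eqref{ims}, \eqref{sob} and Young's inequality,
\begin{equation}\label{garding}
Q(\phi)\ge\frac\kappa2\|\chi_1\phi\|^2-C\|\phi\|_{L^1(\Om)}^2 .
\end{equation}

\step{Step 2: conclusion.} Suppose that the statement fails. Then there are $\phi_n\in H^1(\Om)$ with
\[
\|\phi_n\|_{L^1(\Om)}=1,\qquad Q(\phi_n)+n\ib\phi_n^2<0 .
\]
By \eqref{garding}, $\chi_1\phi_n$ is bounded in $H^1(\Om)$ and $\ib\phi_n^2\to0$. Along a subsequence, $z_n:=\chi_1\phi_n-\phi_0\rightharpoonup0$ in $H^1(\Om)$ for some $\phi_0\in H_0^1(\Om)$.

Construct $\tilde\chi_0,\tilde\chi_1$ like $\chi_0,\chi_1$, with $\rho/4$ in place of $\rho$, and set $\psi_n=\phi_n-(1-\tilde\chi_0)z_n$. Near $\de\Om$ we have $\psi_n=\phi_0$, so $\psi_n\in H_0^1(\Om)$. Also $\|\psi_n\|_{L^1(\Om)}\to1$, since $z_n\to0$ in $L^2(\Om)$.

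In $\Om_{\rho/2}$ we have $\phi_n=\phi_0+z_n$ and $\psi_n=\phi_0+\tilde\chi_0z_n$, while $\tilde\chi_0=1$ outside $\Om_{\rho/4}$. Using this, then the weak convergence, and then \eqref{ims}, we find
\begin{align*}
Q(\phi_n)-Q(\psi_n)&=Q(\phi_0+z_n)-Q(\phi_0+\tilde\chi_0z_n)\\
&=Q(z_n)-Q(\tilde\chi_0z_n)+o(1)=Q(\tilde\chi_1z_n)+o(1).
\end{align*}
By Lemma \ref{lem:strip}, $Q(\tilde\chi_1z_n)\ge0$. Therefore $\limsup_nQ(\psi_n)\le0$, which contradicts \eqref{remainder}.
\end{proof}

\begin{prop}\label{prop:formula}
For every $f$ satisfying \eqref{hf}, $\Lambda_f=\min\{\lambda_{1,f},m_f\}$.
\end{prop}

\begin{proof}
Fix $\gamma,\eps>0$ and $x\in\de\Om$. By \eqref{small2}, $\lambda_{1,f,\gamma}\le(1+\gamma\eps)m^x_{r,f}$ for small $r$. It follows that $\lambda_{1,f,\gamma}\le m_f$, and so $\Lambda_f\le\min\{\lambda_{1,f},m_f\}$.

Conversely, let $0<t<\min\{\lambda_{1,f},m_f\}$. On $H_0^1(\Om)$ we have $Q_{tf}(\psi)\ge(1-t/\lambda_{1,f})\io|\n\psi|^2$, so \eqref{remainder} follows from Poincar\'e's inequality. Proposition \ref{prop:glue} gives $t\le\Lambda_f$.
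\end{proof}

Under the three assumptions of \cite{ddr}, the equality $\Lambda_f=\lambda_{1,f}$ is part of \cite[Proposition 3.2]{ddr}. That it can fail was observed in \cite[Remark 3.5]{ddr}, for a half-ball. In a ball the limit is easy to compute.

\begin{example}\label{ex:pole}
Let $N\ge3$, $\Om=B_1$, $p\in\de B_1$, $f=|x-p|^{-2}$ and $h=\frac{N-2}2$. On $\de B_1$ we have $2(x-p)\cdot\nu=|x-p|^2$. An integration by parts gives, for $\phi\in C^\infty(\overline\Om)$,
\[
0\le\io\Big|\n\phi+h\frac{x-p}{|x-p|^2}\phi\Big|^2=\io|\n\phi|^2-h^2\io f\phi^2+\frac h2\ib\phi^2 .
\]
Hence $\lambda_{1,f,h/2}\ge h^2$. Next take the test functions $\psi(n(x-p))$, with $\psi\in C_0^\infty(\R^N)$ radial. Since $n(B_1-p)$ increases to a half-space, their quotients tend to the Hardy quotient of $\psi$ in $\R^N$. Thus $m_f\le h^2$, and
\[
\Lambda_f=\lambda_{1,f,h/2}=\frac{(N-2)^2}4 .
\]
In contrast, $\lambda_{1,f}\ge N^2/4$, since $N^2/4$ is the Hardy constant of a half-space with pole on its boundary.
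\end{example}

\begin{example}\label{ex:cyl}
Let $\Om=B_1$, $3\le k\le N$, $x=(y,y')\in\R^k\times\R^{N-k}$, $f=|y|^{-2}$ and $h=\frac{k-2}2$. The same computation with the field $h(y,0)/|y|^2$ gives $\lambda_{1,f,h}\ge h^2$. By scaling, $\lambda_{1,f}$ is the sharp constant $h^2$ of the cylindrical Hardy inequality. So $\Lambda_f=\lambda_{1,f,h}=h^2$. For $k<N$, this weight violates all three assumptions of \cite{ddr}.
\end{example}

\section{Existence and nonexistence results}

We consider the class of problems introduced in \cite{ddr}, namely
\begin{equation}\label{general}
\begin{cases}
-\operatorname{div}a(x,u,\n u)=H(x,u,\n u)&\text{in }\Om,\\
a(x,u,\n u)\cdot\nu+\beta u=0&\text{on }\de\Om.
\end{cases}
\end{equation}
It is always understood that $a$ and $H$ are Carath\'eodory functions such that, for some $a_0,a_1>0$, a.e.\ $x\in\Om$ and all $s,\xi,\xi'$,
\begin{gather}
a(x,s,\xi)\cdot\xi\ge|\xi|^2,\qquad|a(x,s,\xi)|\le a_0|\xi|+a_1,\label{ha}\\
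(a(x,s,\xi)-a(x,s,\xi'))\cdot(\xi-\xi')>0\quad\text{if }\xi\ne\xi',\label{hmon}\\
|H(x,s,\xi)|\le\sigma_0|\xi|^2+\lambda f(x).\label{hH}
\end{gather}
A \emph{solution} is a function $u\in H^1(\Om)$ such that
\begin{equation}\label{weak}
\io a(x,u,\n u)\cdot\n\varphi+\beta\ib u\varphi=\io F\varphi\qquad\text{for all }\varphi\in\HL,
\end{equation}
with $F=H(x,u,\n u)$. Problem \eqref{model} is a special case.

We set
\[
V=\sigma_0\lambda f .
\]
The function $\sigma_0u$ solves a problem of the same type, with $\sigma_0a(x,s/\sigma_0,\xi/\sigma_0)$ and $\sigma_0H(x,s/\sigma_0,\xi/\sigma_0)$ in place of $a$ and $H$. The new right-hand side is bounded by $|\xi|^2+V$. Therefore \emph{we take $\sigma_0=1$ in all the proofs, and in Lemmas \ref{lem:super}, \ref{lem:comp} and \ref{lem:compact}}. With this normalization, $U\in H^1(\Om)$ is a \emph{supersolution} of \eqref{model} if
\begin{equation}\label{super}
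\io\n U\cdot\n\varphi+\beta\ib U\varphi\ge\io(|\n U|^2+V)\varphi\qquad\text{for all }0\le\varphi\in\HL .
\end{equation}
\emph{Subsolutions} are defined by the opposite inequality.

\subsection{Supersolutions and nonexistence}

Taking $\varphi=\phi^2$ in \eqref{super} gives the Picone inequality
\begin{equation}\label{picone}
\io|\n\phi-\phi\n U|^2\le Q_V(\phi)+\beta\ib U\phi^2\qquad\text{for all }\phi\in\HL,
\end{equation}
with equality if $U$ is a solution. To use it for functions that do not vanish on $\de\Om$, we need to control the trace of $U$.

\begin{lemma}\label{lem:super}
Let $U$ be a supersolution of \eqref{model}. Then:
\begin{enumerate}[(i)]
\item $U\ge0$;
\item for every $\eps>0$ there is $t\ge1$ such that $\int_{\de\Om\cap\{U>t\}}U\phi^2\le\eps\|\phi\|^2$ for all $\phi\in H^1(\Om)$;
\item $e^U\in L^q(\de\Om)$ for $1\le q<q_N$, and $Ve^U\in L^1(\Om)$.
\end{enumerate}
\end{lemma}

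\begin{proof}
\step{Step 1: proof of (i).} The choice $\varphi=T_1(U^-)$ gives $\io|\n\varphi|^2+\beta\ib U^-\varphi\le0$, so $\varphi=0$.

\step{Step 2: proof of (ii).} We claim that $U\in L^{j+1}(\de\Om)$ for every integer $j\ge1$. This holds for $j=1$. Assume it for some $j$, and test \eqref{super} with $y^j$, where $y=2j+T_k(U)$. Since $jy^{j-1}\le y^j/2$, we get
\[
\frac12\io y^j|\n U|^2\le\beta\ib U(2j+U)^j<+\infty .
\]
So the gradient of $y^{(j+2)/2}$ is bounded in $L^2(\Om)$ uniformly in $k$. Moreover, $y$ is bounded uniformly in $k$ on a fixed set of positive measure. By Poincar\'e's inequality, $y^{(j+2)/2}$ is bounded in $H^1(\Om)$. Taking traces and letting $k\to\infty$ gives $U\in L^{j+2}(\de\Om)$, which proves the claim.

Now fix $q\in(1,q_N)$, with conjugate exponent $q'$. By \eqref{sob},
\[
\int_{\de\Om\cap\{U>t\}}U\phi^2\le\frac1t\ib U^2\phi^2\le\frac Ct\|U\|_{L^{2q'}(\de\Om)}^2\|\phi\|^2 ,
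\]
and (ii) follows.

\step{Step 3: proof of (iii).} Let $0<\delta\le\frac12$ and $z=e^{\delta T_k(U)}$. Testing \eqref{super} with $z^2$ gives
\begin{equation}\label{expo}
\frac{1-2\delta}{\delta^2}\io|\n z|^2+\io Vz^2\le\beta\ib Uz^2 .
\end{equation}
If $\delta<\frac12$, this and (ii) yield
\[
\|z\|^2\le C\ib(1+U)z^2\le C(1+t)e^t\sigma(\de\Om)+2C\eps\|z\|^2,
\]
where $C$ depends only on $\delta$ and $\beta$. Choose $\eps=1/(4C)$. Then $\|z\|$ is bounded uniformly in $k$, so $e^{\delta U}\in L^{2q}(\de\Om)$ for all $\delta<\frac12$ and $q<q_N$. This is the first assertion. It implies $\ib Ue^U<+\infty$, and the second assertion follows from \eqref{expo} with $\delta=\frac12$.
\end{proof}

\begin{prop}\label{prop:nonex}
If $\sigma_0\lambda>\Lambda_f$, then \eqref{model} has no solution in $H^1(\Om)$, for any $\beta>0$.
\end{prop}

\begin{proof}
Let $U$ be a solution and let $\eps>0$. By \eqref{picone} and Lemma \ref{lem:super}(ii), every $\phi\in C^\infty(\overline\Om)$ satisfies
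\[
\lambda\io f\phi^2\le(1+\beta\eps)\io|\n\phi|^2+\gamma\ib\phi^2,\qquad\text{where }\gamma=\beta(t+\eps).
\]
Thus $\lambda\le(1+\beta\eps)\lambda_{1,f,\gamma}\le(1+\beta\eps)\Lambda_f$. Letting $\eps\to0$ gives $\lambda\le\Lambda_f$.
\end{proof}

We need two more facts on supersolutions. The first is a version of the comparison argument of Brezis and Oswald \cite{bo}.

\begin{lemma}\label{lem:comp}
\begin{enumerate}[(i)]
\item If $U$ is a supersolution and $w$ is a subsolution with $e^w\in H^1(\Om)$, then $w\le U$.
\item Let $U_n$ satisfy \eqref{super} with nonnegative potentials $V_n\in L^1(\Om)$ in place of $V$. If $V_n\to V$ a.e.\ and $\beta\ib U_n\le K$, then \eqref{model} has a supersolution $U$ with $\beta\ib U\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d=(w-U)^+$, $k>0$ and $\varphi=e^{2\min\{w,k\}}(1-e^{-2d})\in\HL$. Subtracting the inequalities for $w$ and $U$ gives
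\[
\int_{\{d>0\}}\Big[\n d\cdot\n\varphi-(|\n w|^2-|\n U|^2)\varphi\Big]+\beta\ib d\,\varphi\le0 .
\]
On $\{d>0,\ w<k\}$ we have $\varphi=e^{2w}-e^{2U}$, and the bracket equals $(e^{2w}+e^{2U})|\n d|^2$. On $\{d>0,\ w\ge k\}$ the bracket is at least $-e^{2k}|\n w|^2\ge-|\n e^w|^2$. Since $U\ge0$, it follows that
\[
\int_{\{w<k\}}|\n d|^2+\beta\ib d\,(1-e^{-2d})\le\int_{\{w\ge k\}}|\n e^w|^2 .
\]
Letting $k\to\infty$ gives $d=0$.

(ii) The choice $\varphi=1$ gives $\io|\n U_n|^2\le K$. Since $U_n\ge0$ and $\ib U_n$ is bounded, $U_n$ is bounded in $H^1(\Om)$. Any weak limit point has the required properties, by weak lower semicontinuity and Fatou's lemma.
\end{proof}

\subsection{Existence below the threshold}

The \emph{truncated problems} are obtained from \eqref{general} by replacing $H$ with $T_n(H)$. Each of them has a solution $u_n$ by the Leray--Lions theorem \cite{ll}, because the right-hand side is bounded and the operator is coercive for $\beta>0$. Stampacchia's method gives $u_n\in L^\infty(\Om)$, as in \cite{ddr}.

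More generally, let $u\in\HL$ satisfy \eqref{weak} with $|F|\le|\n u|^2+V$. For $q\ge1$ put $z=e^{q|u|}$ and test with $(z^2-1)\operatorname{sgn}u$. By \eqref{ha},
\[
2q\io z^2|\n u|^2+\beta\ib|u|(z^2-1)\le\io(|\n u|^2+V)(z^2-1),
\]
and hence
\begin{equation}\label{basic}
\frac{2q-1}{q^2}\io|\n z|^2+\io|\n u|^2+\frac\beta q\ib(z^2-1)\log z\le\io Vz^2 .
\end{equation}

The next lemma replaces the convergence argument of \cite{ddr,fm00}, which uses an $H^1$ bound on $e^{|u_n|}$. Its cut-off functions come from the theory of renormalized solutions \cite{dmop}.

\begin{lemma}\label{lem:compact}
Let $u_n$ solve the truncated problems. If the sequence $Ve^{|u_n|}$ is bounded in $L^1(\Om)$ and equi-integrable, then a subsequence of $u_n$ converges strongly in $H^1(\Om)$ to a solution of \eqref{general}.
\end{lemma}

\begin{proof}
Write $A_n=a(x,u_n,\n u_n)$ and $E_n=A_n\cdot\n u_n\ge|\n u_n|^2$. The right-hand side of the $n$-th equation is bounded in absolute value by $E_n+V$. Let
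\[
g(s)=(e^{|s|}-1)\operatorname{sgn}s,\qquad\theta_k(s)=\min\{1,(k+1-|s|)^+\}.
\]
Note that $g'=1+|g|$ and $sg(s)\ge s^2$.

\step{Step 1: energy and tail estimates.} Testing with $g(u_n)$ gives
\[
\io E_n+\beta\ib u_n^2\le\io Ve^{|u_n|}\le C.
\]
Along a subsequence, $u_n\rightharpoonup u$ in $H^1(\Om)$, $u_n\to u$ a.e.\ in $\Om$ and on $\de\Om$, and $A_n\rightharpoonup A$ in $L^2(\Om)^N$. By Fatou's lemma, $Ve^{|u|}\in L^1(\Om)$. Testing with $(1-\theta_k(u_n))g(u_n)$ gives
\begin{equation}\label{tail}
\io(1-\theta_k(u_n))E_n+\int_{\{k<|u_n|<k+1\}}|g(u_n)|E_n\le\omega_k:=\sup_m\int_{\{|u_m|>k\}}Ve^{|u_m|}.
\end{equation}
Since $|\{|u_m|>k\}|\le C/k^2$, equi-integrability implies $\omega_k\to0$.

\step{Step 2: convergence of the energy.} Fix $1\le j\le k$ and put $w_n=u_n-T_j(u)$. Where $|u_n|\ge1$ we have $|g(w_n)|\le2e^j|g(u_n)|$. We test with $\theta_k(u_n)g(w_n)$. By \eqref{tail}, the term containing $\theta_k'$ is at most $2e^j\omega_k$ in absolute value. Using $g'-|g|=1$, and adding the bound for the first integral in \eqref{tail}, we obtain
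\begin{multline*}
\io E_n\le\io\theta_k(u_n)e^{|w_n|}A_n\cdot\n T_j(u)+\io V\theta_k(u_n)|g(w_n)|\\
-\beta\ib u_n\theta_k(u_n)g(w_n)+(1+2e^j)\omega_k .
\end{multline*}
For fixed $j,k$, the functions $\theta_k(u_n)e^{|w_n|}$ and $u_n\theta_k(u_n)g(w_n)$ are bounded uniformly in $n$. The limit $w=u-T_j(u)$ vanishes where $|u|\le j$, has the sign of $u$, and satisfies $|g(w)|\le e^{|u|-j}$. So by dominated convergence, $\theta_k(u_n)e^{|w_n|}\n T_j(u)\to\n T_j(u)$ in $L^2(\Om)^N$, and
\[
\limsup_n\io E_n\le\io A\cdot\n T_j(u)+e^{-j}\io Ve^{|u|}+(1+2e^j)\omega_k .
\]
Letting $k\to\infty$ and then $j\to\infty$, we find $\limsup_n\io E_n\le\io A\cdot\n u$.

\step{Step 3: strong convergence.} Let
\[
R_n=(A_n-a(x,u_n,\n u))\cdot\n(u_n-u)\ge0 .
\]
Since $a(x,u_n,\n u)$ converges strongly in $L^2(\Om)^N$, Step 2 gives $R_n\to0$ in $L^1(\Om)$, and a.e.\ along a subsequence. By \eqref{ha},
\[
|\n u_n|^2\le2R_n+C(1+|\n u|^2).
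\]
So $\n u_n(x)$ is bounded for a.e.\ $x$, and by \eqref{hmon} its only limit point is $\n u(x)$. The same inequality and Vitali's theorem give $\n u_n\to\n u$ in $L^2(\Om)^N$. Then $T_n(H(x,u_n,\n u_n))\to H(x,u,\n u)$ in $L^1(\Om)$ by \eqref{hH}, and $u$ is a solution.
\end{proof}

\begin{theorem}\label{thm:below}
Let $f$ satisfy \eqref{hf}, and let $\sigma_0\lambda<\Lambda_f$. Then, for every $\beta>0$, problem \eqref{general} has a solution $u$ such that
\[
e^{q\sigma_0|u|}\in H^1(\Om)\qquad\text{for all }1\le q<q^*:=\frac1{1-\sqrt{1-\sigma_0\lambda/\Lambda_f}} .
\]
If $f$ is bounded, so is $u$. For problem \eqref{model}, $u$ is the least solution, and it is the only one with $e^{\sigma_0u}\in H^1(\Om)$.
\end{theorem}

\begin{proof}
Let $u_n$ solve the truncated problems, let $1\le q<q^*$, and put $z=e^{q|u_n|}$. The condition on $q$ means that $\lambda/\Lambda_f<(2q-1)/q^2$. So we can choose $\gamma>0$ with $\mu:=\lambda/\lambda_{1,f,\gamma}<(2q-1)/q^2$. By \eqref{basic},
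\[
\Big(\frac{2q-1}{q^2}-\mu\Big)\io|\n z|^2+\ib z^2\le\ib\Big[(\mu\gamma+1)z^2-\frac\beta q(z^2-1)\log z\Big].
\]
The last integrand is bounded above on $z\ge1$. Hence $e^{q|u_n|}$ is bounded in $H^1(\Om)$.

For $q=1$ this gives $\io Ve^{2|u_n|}\le C$. Therefore $\int_EVe^{|u_n|}\le C(\int_EV)^{1/2}$ for every measurable $E\subset\Om$. Lemma \ref{lem:compact} provides a solution $u$, and the bounds on $e^{q|u_n|}$ pass to the limit.

If $V$ is bounded, \eqref{basic} gives $\io|\n z|^2\le q\|V\|_\infty\io z^2$ for every $q\ge1$. By \eqref{sob},
\[
\|e^{|u_n|}\|_{L^{2q(1+1/N)}(\Om)}\le(Cq)^{1/(2q)}\|e^{|u_n|}\|_{L^{2q}(\Om)} .
\]
Moser's iteration over $q=(1+1/N)^i$, $i\ge0$, bounds $u_n$ in $L^\infty(\Om)$. The last assertion follows from Lemmas \ref{lem:super}(i) and \ref{lem:comp}(i).
\end{proof}

\begin{remark}\label{rem:Un}
Suppose that $Q_V\ge0$ on $C_0^\infty(\Om)$, and let $V_n=(1-\frac1n)\min\{V,n\}$ for $n\ge2$. By Remark \ref{rem:ddr} and Proposition \ref{prop:formula}, $\Lambda_{V_n}=\lambda_{1,V_n}>1$. So, for each $\beta>0$, the normalized model problem with potential $V_n$ has a bounded solution $U_n\ge0$. We use these functions in the proofs of the next two theorems.
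\end{remark}

\subsection{Necessary and sufficient conditions}

The results of this subsection hold for every $\lambda>0$, and in particular for $\sigma_0\lambda=\Lambda_f$. We begin with the Laplacian and a fixed $\beta$. Let
\[
\mathcal A=\Big\{\phi\in\HL\colon\operatorname*{ess\,inf}_\Om\phi>0,\ \ib(\phi^2-1)=0\Big\}.
\]
For $\phi\in\mathcal A$ set
\[
J_\phi(\eta)=\beta\ib(\phi^2-1)\eta-\io\phi^2|\n\eta|^2,\qquad D_\beta(\phi)=\sup_{\eta\in H^1(\Om)}J_\phi(\eta).
\]
Thus $D_\beta(\phi)$ is the energy of a linear Neumann problem with conductivity $\phi^2$ and boundary flux $\frac\beta2(\phi^2-1)$. Let $K_\beta\in(0,+\infty]$ be the least constant such that
\begin{equation}\label{K}
\sigma_0\lambda\io f\phi^2\le\io|\n\phi|^2+\beta\ib(\phi^2-1)\log\phi+D_\beta(\phi)+K_\beta\qquad\text{for all }\phi\in\mathcal A .
\end{equation}
Characterizing solvability by a dual inequality is an idea that goes back to Baras and Pierre \cite{bp} for semilinear equations.

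\begin{theorem}\label{thm:fixed}
Let $f$ satisfy \eqref{hf} and let $\beta>0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $K_\beta<+\infty$;
\item there is a function $U\in H^1(\Om)$ satisfying \eqref{super};
\item problem \eqref{general} with $a(x,s,\xi)=\xi$ has a solution for every $H$ satisfying \eqref{hH};
\item problem \eqref{model} has a solution.
\end{enumerate}
If they hold, \eqref{model} has a least solution $\underline u$, and $K_\beta=\beta\sigma_0\ib\underline u$.
\end{theorem}

\begin{proof}
\step{Step 1: (ii), (iii) and (iv) are equivalent.} Only (ii)$\Rightarrow$(iii) needs a proof. Let $u_n$ solve the truncated problems with $a=\xi$. Both $u_n$ and $-u_n$ are bounded subsolutions of \eqref{model}. By Lemma \ref{lem:comp}(i), $|u_n|\le U$ for every supersolution $U$. Since $Ve^U\in L^1(\Om)$, Lemma \ref{lem:compact} gives a solution. It lies below every supersolution, so for $H=|\xi|^2+V$ it is the least solution $\underline u$ of \eqref{model}.

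\step{Step 2: (iv) implies (i).} Let $U$ be a solution, let $\phi\in\mathcal A$, and put $\eta=U-\log\phi$. Then $|\n\phi-\phi\n U|^2=\phi^2|\n\eta|^2$, so the equality in \eqref{picone} can be written as
\begin{equation}\label{dual}
-Q_V(\phi)-\beta\ib(\phi^2-1)\log\phi-J_\phi(\eta)=\beta\ib U .
\end{equation}
Since $J_\phi(\eta)\le D_\beta(\phi)$, we get $K_\beta\le\beta\ib U$.

\step{Step 3: (i) implies (ii).} For $\psi\in C_0^\infty(\Om)$ and $t>0$, inequality \eqref{K} with $\phi=1+t|\psi|$ gives $-t^2Q_V(\psi)\le K_\beta$. Hence $Q_V(\psi)\ge0$, and the functions $U_n$ of Remark \ref{rem:Un} are defined. Fix $n$. By the Lax--Milgram lemma, there is $z\in H^1(\Om)$ such that
\begin{equation}\label{adjoint}
\io e^{2U_n}\n z\cdot\n\zeta+\beta\ib(e^{2U_n}z-1)\zeta=0\qquad\text{for all }\zeta\in H^1(\Om).
\end{equation}
Let $c=e^{-2\|U_n\|_\infty}$. The choices $\zeta=(z-1)^+$ and $\zeta=(c-z)^+$ show that $c\le z\le1$. The choice $\zeta=1$ then shows that $\phi:=e^{U_n}\sqrt z$ belongs to $\mathcal A$.

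For $\eta=U_n-\log\phi=-\frac12\log z$, equation \eqref{adjoint} reads
\[
2\io\phi^2\n\eta\cdot\n\zeta=\beta\ib(\phi^2-1)\zeta\qquad\text{for all }\zeta\in H^1(\Om).
\]
So $\eta$ is a critical point of the concave functional $J_\phi$, and $J_\phi(\eta)=D_\beta(\phi)$. Identity \eqref{dual} for $U_n$ and $V_n\le V$ now gives $\beta\ib U_n\le K_\beta$. By Lemma \ref{lem:comp}(ii), there is a supersolution $U$ with $\beta\ib U\le K_\beta$.

Finally, $\underline u\le U$ and Step 2 give $K_\beta\le\beta\ib\underline u\le\beta\ib U\le K_\beta$.
\end{proof}

For a general operator there is no pointwise comparison with the model problem. We replace it by the left-hand side of \eqref{picone}.

\begin{prop}\label{prop:transfer}
If \eqref{model} has a solution for $\beta=\beta_0>0$, then every problem \eqref{general} has a solution for every $\beta>\frac{2(N-2)}{N-1}\beta_0$.
\end{prop}

\begin{proof}
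Let $U$ solve \eqref{model} with parameter $\beta_0$, and let $u_n$ solve the truncated problems with parameter $\beta$. Put
\[
v_n=e^{|u_n|},\qquad X_n=\n v_n-v_n\n U .
\]

\step{Step 1: a priori estimates.} Adding \eqref{basic} with $q=1$ and \eqref{picone} with $\phi=v_n$, we get
\[
\io|X_n|^2+\io|\n u_n|^2+\beta\ib(v_n^2-1)\log v_n\le\beta_0\ib Uv_n^2 .
\]
By the assumption on $\beta$, there is $q\in(1,q_N)$ with $b:=\beta-2\beta_0/q>0$. We apply Young's inequality
\begin{equation}\label{young}
st\le t\log t+e^s\qquad(s\in\R,\ t\ge0)
\end{equation}
with $s=qU$ and $t=v_n^2$. This gives
\[
\io|X_n|^2+\io|\n u_n|^2+\ib(bv_n^2-\beta)\log v_n\le\frac{\beta_0}q\ib e^{qU}.
\]
The right-hand side is finite by Lemma \ref{lem:super}(iii), and $(bv^2-\beta)\log v\ge v^2-C$ for $v\ge1$. Hence $X_n$ is bounded in $L^2(\Om)^N$, $v_n$ is bounded in $L^2(\de\Om)$, and $u_n$ is bounded in $H^1(\Om)$.

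\step{Step 2: equi-integrability.} For $k>1$ let $\varphi=(v_n-ke^U)^+$. This function belongs to $\HL$, because it does not change when $U$ is truncated at height $\|u_n\|_\infty$. The field $\n\varphi-\varphi\n U$ equals $X_n$ on $\{\varphi>0\}\subset\{v_n>k\}$, and it vanishes a.e.\ elsewhere. Testing the equation of $U$ with $\varphi$, we obtain
\begin{align*}
\io V\varphi&=\io(\n\varphi-\varphi\n U)\cdot\n U+\beta_0\ib U\varphi\\
&\le C\Big(\int_{\Om\cap\{v_n>k\}}|\n U|^2\Big)^{1/2}+C\Big(\int_{\de\Om\cap\{v_n>k\}}U^2\Big)^{1/2}.
\end{align*}
By Step 1, both sets of integration have measure at most $C/(\log k)^2$. So the right-hand side tends to $0$ as $k\to\infty$, uniformly in $n$. Since $Vv_n\le kVe^U+V\varphi$ and $Ve^U\in L^1(\Om)$, the sequence $Vv_n$ is bounded in $L^1(\Om)$ and equi-integrable. Lemma \ref{lem:compact} completes the proof.
\end{proof}

We can now state the main result.

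\begin{theorem}\label{thm:main}
Let $f$ satisfy \eqref{hf} and let $\sigma_0,\lambda>0$. The following are equivalent:
\begin{enumerate}[(a)]
\item problem \eqref{general} has a solution for every $\beta>0$ and all $a,H$ satisfying \eqref{ha}--\eqref{hH};
\item problem \eqref{model} has a solution for every $\beta>0$;
\item for every $\eps>0$ there is $C_\eps$ such that
\[
\sigma_0\lambda\io f\phi^2\le\io|\n\phi|^2+\eps\ib\phi^2\log\phi^2+C_\eps
\]
for all $\phi\in\HL$ with $\ib\phi^2=1$.
\end{enumerate}
If $\sigma_0\lambda<m_f$, they are also equivalent to each of the following:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item problem \eqref{model} has a solution for some $\beta>0$;
\item there is $c>0$ such that $\io|\n\psi|^2-\sigma_0\lambda\io f\psi^2\ge c\|\psi\|_{L^1(\Om)}^2$ for all $\psi\in H_0^1(\Om)$;
\item $\sigma_0\lambda\le\lambda_{1,f,\gamma}$ for some $\gamma\in(0,+\infty)$.
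\end{enumerate}
The implication (f)$\Rightarrow$(a) holds without any condition on $m_f$.
\end{theorem}

\begin{proof}
It is clear that (a)$\Rightarrow$(b)$\Rightarrow$(d). Proposition \ref{prop:transfer} with $\beta_0=\beta/2$ gives (b)$\Rightarrow$(a). Since $t\log t\ge-1/e$, we also have (f)$\Rightarrow$(c).

\step{Step 1: (b) implies (c).} Let $U$ solve \eqref{model} with $\beta=\eps$. By \eqref{picone} and \eqref{young}, (c) holds with $C_\eps=\eps\ib e^U$. This is finite by Lemma \ref{lem:super}(iii).

\step{Step 2: (c) implies (b).} Apply (c) to $\phi=\sigma(\de\Om)^{-1/2}+t\psi$, with $\psi\in C_0^\infty(\Om)$, and let $t\to\infty$. This gives $Q_V(\psi)\ge0$. Fix $\beta>0$, take $U_n$ from Remark \ref{rem:Un}, and put $z=e^{U_n}$ and $M=\ib z^2\ge\sigma(\de\Om)$. We use \eqref{basic} with $q=1$, and then (c) with $\eps=\beta/4$ and $\phi=z/\sqrt M$:
\[
\beta\ib(z^2-1)\log z\le-Q_V(z)\le\frac\beta2\ib z^2\log z+(C_\eps-\eps\log M)M .
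\]
Hence, with $C$ independent of $n$,
\[
\ib\Big[\Big(\frac\beta2z^2-\beta\Big)\log z-Cz^2\Big]\le0 .
\]
For $z\ge1$ the integrand is at least $\log z-C'$. So $\ib U_n$ is bounded. Lemma \ref{lem:comp}(ii) gives a supersolution, and Theorem \ref{thm:fixed} gives a solution.

\step{Step 3: (d) implies (e).} Let $U$ be a solution. By \eqref{picone}, the bilinear form
\[
B(\phi,\tau)=\io\n\phi\cdot\n\tau-\io V\phi\tau+\beta\ib U\phi\tau
\]
is positive semidefinite on $\HL$. Take $\tau=-|x|^2/(2N)$, so that $\tau\le0$ and $-\Delta\tau=1$. For $\psi\in C_0^\infty(\Om)$, the Cauchy--Schwarz inequality gives
\[
\io|\psi|\le B(|\psi|,\tau)\le B(\tau,\tau)^{1/2}Q_V(\psi)^{1/2}.
\]
Condition (e) follows by density and Fatou's lemma.

\smallskip
Finally, if $\sigma_0\lambda<m_f$, then (e)$\Rightarrow$(f) is Proposition \ref{prop:glue}.
\end{proof}

\begin{remark}
Suppose that $m_f>\lambda_{1,f}$, as is the case for the weights of \cite{ddr}. Let $\bar\gamma=\sup\{\gamma\colon\lambda_{1,f,\gamma}<\lambda_{1,f}\}$ be the number introduced in \cite[Remark 3.3]{ddr}. By Theorem \ref{thm:main}, at $\sigma_0\lambda=\lambda_{1,f}$ exactly one of the following holds:
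\begin{itemize}
\item $\bar\gamma<+\infty$, and every problem \eqref{general} is solvable for every $\beta>0$;
\item $\bar\gamma=+\infty$, and \eqref{model} is not solvable for any $\beta>0$.
\end{itemize}
By (e), the first case occurs exactly when the sharp Dirichlet inequality admits an $L^1$ remainder term, as the Hardy inequality does \cite{bv}. The second case occurs whenever $\lambda_{1,f}$ is attained in $H_0^1(\Om)$, for example when $f$ is bounded.
\end{remark}

\begin{remark}\label{rem:open}
Let $\beta^*=\inf\{\beta>0\colon K_\beta<+\infty\}\in[0,+\infty]$. Supersolutions are nonnegative, so they remain supersolutions when $\beta$ increases. Hence \eqref{model} is solvable for $\beta>\beta^*$ and unsolvable for $\beta<\beta^*$. By the results above, $0<\beta^*<+\infty$ is possible only if $N\ge3$ and $\sigma_0\lambda=m_f\le\lambda_{1,f}$. In that situation we do not decide the solvability of \eqref{general}, for operators other than the Laplacian, when $\beta^*\le\beta\le\frac{2(N-2)}{N-1}\beta^*$. For $N=3$ this interval is a single point.
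\end{remark}

\subsection{Examples}

\begin{example}\label{ex:sharp}
In Examples \ref{ex:pole} and \ref{ex:cyl}, the value $\Lambda_f$ is reached at a finite $\gamma$. So, for every $\beta>0$, problem \eqref{model} is solvable if and only if
\[
\sigma_0\lambda\le\frac{(N-2)^2}4\quad\text{(Example \ref{ex:pole})},\qquad
\sigma_0\lambda\le\frac{(k-2)^2}4\quad\text{(Example \ref{ex:cyl})}.
\]
All the problems \eqref{general} are solvable in the same ranges. The first case shows that \cite[Theorem 4.2]{ddr} becomes false if singularities on $\de\Om$ are allowed.

The exponent $q^*$ of Theorem \ref{thm:below} is optimal. Take $\Om=B_1$, $f=|x|^{-2}$, $\sigma_0=1$ and $\lambda<\Lambda_f=(N-2)^2/4$. As computed in \cite[Example 5]{ddr}, a solution is
\[
u=\alpha\Big(\frac1\beta-\log|x|\Big),\qquad\text{where }\alpha=\frac{N-2}{2q^*}.
\]
It satisfies $e^{qu}\in H^1(B_1)$ if and only if $q<q^*$. By Theorem \ref{thm:below}, no other solution even satisfies $e^u\in H^1(B_1)$.
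\end{example}

\begin{example}[Dependence on $\beta$ at the threshold]\label{ex:beta}
Let $N\ge4$, $\Om=B_1$, $p\in\de B_1$ and $\sigma_0=\lambda=1$. For each of the following properties there is a weight that has it and satisfies $0<f\le C|x-p|^{-2}$ and $\Lambda_f=1$.
\begin{enumerate}[(i)]
\item Problem \eqref{model} is solvable for large $\beta$ and unsolvable for small $\beta>0$.
\item Problem \eqref{model} is solvable for every $\beta>0$, but $\lambda_{1,f,\gamma}<1$ for every $\gamma$.
\end{enumerate}
So, without the assumption $\sigma_0\lambda<m_f$, neither (d) nor (f) is equivalent to (a) in Theorem \ref{thm:main}, even for $f\in M^{N/2}(\Om)$.
\end{example}

\begin{proof}
The constants $c,C>0$ below depend only on $N$.

\step{Step 1: construction.} For $k\ge1$ let $L_k=3^k$ and $r_k=e^{-L_k}$, so that $r_{k+1}=r_k^3$. Put $\ell_k=L_k$ in case (i), and $\ell_k=\sqrt{L_k}$ in case (ii). Define
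\[
p_k=\sqrt{1-r_k^2(1+\ell_k)}\;p,\qquad t_k(x)=1+\frac{|x-p_k|^2}{r_k^2},\qquad W_k=t_k^{-\frac{N-2}2},\qquad b_k=r_k^{-3/2}.
\]
Since $|p_k-p|\le r_k$, the functions $t_k$ and $1+|x-p|^2/r_k^2$ differ by a factor of at most $3$. On $\de B_1$ we have $2(x-p_k)\cdot\nu=|x-p_k|^2+1-|p_k|^2$. A direct computation then gives
\begin{equation}\label{bubble}
-\Delta W_k=\frac{N(N-2)}{r_k^2t_k^2}W_k\quad\text{in }\R^N,\qquad
-\frac{\de W_k}{\de\nu}=\frac{N-2}2\Big(1+\frac{\ell_k}{t_k}\Big)W_k\quad\text{on }\de B_1 .
\end{equation}
In particular $0<-\Delta W_k\le C|x-p|^{-2}W_k$. Also $b_kW_k\le Cr_k^{N-7/2}|x-p|^{2-N}$. So we can define
\[
v=e+\sum_{k\ge1}b_kW_k,\qquad f=\frac1v\sum_{k\ge1}b_k(-\Delta W_k),
\]
and we have $0<f\le C|x-p|^{-2}$ and $v\in L^1(\de B_1)$.

\step{Step 2: existence.} Define $v_n$ and $f_n$ in the same way, with the sums restricted to $k\le n$, and let $Y_n=\log v_n\ge1$. Then $-\Delta Y_n=|\n Y_n|^2+f_n$, $f_n\to f$ in $B_1$, and $\ib Y_n\le\ib v$.

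For $k\le n$, the inequality $b_kW_k\le v_n$ gives $\frac32L_k\le Y_n+\frac{N-2}2\log t_k$. Hence $L_k/t_k\le CY_n$. By \eqref{bubble}, on $\de B_1$ we get
\[
-\frac{\de Y_n}{\de\nu}\le CY_n\quad\text{in case (i)},\qquad-\frac{\de Y_n}{\de\nu}\le C\sqrt{Y_n}\quad\text{in case (ii)}.
\]
In case (i), $Y_n$ is a supersolution with potential $f_n$ for every $\beta\ge C$. In case (ii), $Y_n+C^2/(4\beta^2)$ is one for every $\beta>0$. The existence statements follow from Lemma \ref{lem:comp}(ii) and Theorem \ref{thm:fixed}. By Proposition \ref{prop:nonex}, $\Lambda_f\ge1$.

\step{Step 3: an upper bound for $Q_f(W_k)$.} Since $f\ge b_k(-\Delta W_k)/v$ and $b_kW_k\le v$,
\[
W_k(-\Delta W_k)-fW_k^2\le(-\Delta W_k)\frac{W_k}v(v-b_kW_k)\le\frac{-\Delta W_k}{b_k}\Big(e+\sum_{j\ne k}b_jW_j\Big).
\]
For the terms with $j<k$ we use $W_j\le1$, $e+\sum_{j<k}b_j\le Cr_k^{-1/2}$ and $\int_{\R^N}(-\Delta W_k)=Cr_k^{N-2}$. For $j>k$, since $W_k$ is the Newtonian potential of $-\Delta W_k$,
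\[
\io(-\Delta W_k)W_j\le r_j^{N-2}\int_{\R^N}\frac{-\Delta W_k}{|x-p_j|^{N-2}}=Cr_j^{N-2}W_k(p_j)\le Cr_j^{N-2}.
\]
Moreover $\sum_{j>k}r_j^{N-7/2}\le Cr_k^{3(N-7/2)}\le Cr_k^{N-5/2}$, because $N\ge4$. Altogether,
\[
\io\big(W_k(-\Delta W_k)-fW_k^2\big)\le Cr_k^{3/2}r_k^{N-5/2}=Cr_k^{N-1}.
\]
On $\de B_1\cap B_{r_k}(p)$ we have $t_k\le5$, so \eqref{bubble} gives $\ib W_k\frac{\de W_k}{\de\nu}\le-c\ell_kr_k^{N-1}$. Integrating by parts, we obtain the first of the inequalities
\begin{equation}\label{QW}
Q_f(W_k)\le(C-c\ell_k)r_k^{N-1},\qquad\ib W_k^2\le Cr_k^{N-1}.
\end{equation}
The second holds because $2(N-2)>N-1$. As $\ell_k\to\infty$, it follows that $\lambda_{1,f,\gamma}<1$ for every $\gamma$. Hence $\Lambda_f=1$ in both cases, and (ii) is proved.

\step{Step 4: nonexistence in case (i).} Let $U$ be a solution with parameter $\beta$. We have $U\le NL_k+e^{U-NL_k}=NL_k+r_k^Ne^U$. By \eqref{picone}, \eqref{QW} and $W_k\le1$,
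\[
(cL_k-C)r_k^{N-1}\le\beta\ib UW_k^2\le\beta CNL_kr_k^{N-1}+\beta r_k^N\ib e^U .
\]
The last integral is finite by Lemma \ref{lem:super}(iii). Dividing by $L_kr_k^{N-1}$ and letting $k\to\infty$, we get $\beta\ge c/(CN)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adp} B. Abdellaoui, A. Dall'Aglio, I. Peral, Some remarks on elliptic problems with critical growth in the gradient, \emph{J. Differential Equations} 222 (2006), 21--62.

\bibitem{bp} P. Baras, M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 185--212.

\bibitem{bmp} L. Boccardo, F. Murat, J.-P. Puel, R\'esultats d'existence pour certains probl\`emes elliptiques quasilin\'eaires, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 11 (1984), 213--235.

\bibitem{bo} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Anal.} 10 (1986), 55--64.

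\bibitem{bv} H. Brezis, J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, \emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997), 443--469.

\bibitem{cfks} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger Operators}, Springer, Berlin, 1987.

\bibitem{dmop} G. Dal Maso, F. Murat, L. Orsina, A. Prignet, Renormalized solutions of elliptic equations with general measure data, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 28 (1999), 741--808.

\bibitem{ddr} F. Della Pietra, G. di Blasio, G. Riey, Weighted Robin eigenvalue problems and nonlinear elliptic equations with general growth in the gradient, arXiv:2512.20192.

\bibitem{fm00} V. Ferone, F. Murat, Nonlinear problems having natural growth in the gradient: an existence result when the source terms are small, \emph{Nonlinear Anal.} 42 (2000), 1309--1326.

\bibitem{fm14} V. Ferone, F. Murat, Nonlinear elliptic equations with natural growth in the gradient and source terms in Lorentz spaces, \emph{J. Differential Equations} 256 (2014), 577--608.

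\bibitem{fv} M. Frazier, I. E. Verbitsky, Positive solutions to Schr\"odinger's equation and the exponential integrability of the balayage, arXiv:1509.09005.

\bibitem{jmv} B. J. Jaye, V. G. Maz'ya, I. E. Verbitsky, Existence and regularity of positive solutions to elliptic equations of Schr\"odinger type, arXiv:1103.0698.

\bibitem{ll} J. Leray, J.-L. Lions, Quelques r\'esultats de Vi\v sik sur les probl\`emes elliptiques non lin\'eaires par les m\'ethodes de Minty--Browder, \emph{Bull. Soc. Math. France} 93 (1965), 97--107.

\bibitem{smets} D. Smets, A concentration-compactness lemma with applications to singular eigenvalue problems, \emph{J. Funct. Anal.} 167 (1999), 463--480.

\end{thebibliography}
\end{document}
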